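# Cap products lie in well groups: a proof by one homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franek and Krčál proved that capping with the first obstruction class of a map $f:K\to\mathbb R^n$ gives homology classes carried by the zero set of every perturbation of $f$. We give a half-page proof in the same generality, by stretching the graph of $f$ in the direction of the perturbation. We also give a short proof of their companion theorem, that this bound is exact in degree $m-n$ on a smooth orientable $m$-manifold when $n<m\le 2n-3$. Our argument works for all $m>n$ and for PL manifolds, which they left open.

## 1. Statements and previous work

### Setting

Let $K$ be a compact Hausdorff space, $B\subseteq K$ closed, $f:K\to\mathbb R^n$ continuous, and $r>0$. Fix any norm $|\cdot|$ on $\mathbb R^n$ and put
$$X=\{|f|\le r\},\qquad A=\{|f|=r\}.$$
An *$r$-perturbation* of $f$ is a continuous $g:K\to\mathbb R^n$ with $|g-f|\le r$ everywhere. Its zero set lies in $X$. Throughout, $(Y,C)$ abbreviates the pair $(Y,Y\cap C)$. The *well groups* [EMP, FK] are
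$$U_j(f,r)=\bigcap_g \operatorname{Im}\big(H_j(g^{-1}(0),B)\to H_j(X,B)\big),$$
where $g$ runs over all $r$-perturbations.

Coefficients are integers. As in [FK], we work with Čech (co)homology, or with any homotopy invariant theories on compact pairs that have the following properties.

* **(C) Weak continuity.** For a decreasing sequence of compact pairs, the map $H_*(\bigcap Y_j,\bigcap C_j)\to\varprojlim H_*(Y_j,C_j)$ is onto.
* **(E) Strong excision.** A map of compact pairs $(Y,C)\to(Y',C')$ taking $Y\setminus C$ homeomorphically onto $Y'\setminus C'$ induces an isomorphism in homology.
* **(N) Natural cap product.** There is a product $H^n(Y,C)\otimes H_k(Y,C\cup D)\to H_{k-n}(Y,D)$ satisfying $h_*(h^*\alpha\frown\beta)=\alpha\frown h_*\beta$ for maps of triads $h:(Y;C,D)\to(Y';C',D')$.

On polyhedra the groups and the product are the simplicial ones. These are the standing assumptions of [FK], and we add none.

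Let
$$q:\mathbb R^n\to S:=\mathbb R^n/\{v:|v|\ge r\}$$
be the quotient map. The space $S$ is an $n$-sphere, and we write $*$ for the collapsed point. Let $\xi\in H^n(S,*)$ be the orientation class. The *first obstruction* is
$$\phi_f=(qf)^*\xi\in H^n(X,A).$$
Equivalently, it is the pullback under $f$ of the orientation class of the $r$-ball modulo its boundary.

### Results

**Theorem A** ([FK, Theorem 1]). *For every $k\ge n$,*
$$\phi_f\frown H_k(X,A\cup B)\subseteq U_{k-n}(f,r).$$

**Theorem B.** *Suppose that $X$ admits the structure of an orientable PL $m$-manifold with $\partial X=A$, that $B=\emptyset$, and that $m>n\ge1$. Then*
$$U_{m-n}(f,r)=\phi_f\frown H_m(X,A).$$

Smooth manifolds admit PL structures, so Theorem B contains [FK, Theorem 3], where $X$ is smooth and $m\le 2n-3$. The condition $m>n$ is necessary. For $f(z)=z^2$ on the unit disc and $r=1$, the two sides are $\mathbb Z$ and $2\mathbb Z$.

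### Previous proofs

Well groups were introduced by Edelsbrunner, Morozov and Patel [EMP]. The scalar case was treated by Bendich, Edelsbrunner, Morozov and Patel [BEMP]. Theorem A is the main theorem of Franek and Krčál, who credit the use of cap products to Patel. It is the basis of their algorithm, since its left side can be evaluated by simplicial formulas.

Their proof of Theorem A transports both factors of the cap product to a shrinking sequence of sets around $g^{-1}(0)$. It uses two interleaved families of shells, an infinite zig-zag of pairs with an excision at every stage, and three compatible sequences of classes. The construction is made for $\|g-f\|<r$ and then again, with different spaces, for $\|g-f\|=r$, when the zero set may meet $A$.

Their proof of exactness constructs a perturbation whose zero set is a connected smooth manifold. It forms ambient framed connected sums, smooths their corners, and converts a framed cobordism back into a perturbation. The last step causes the restriction $m\le2n-3$.

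I know of no other proofs of these theorems. The later classification of framed zero sets in [FK2] also assumes $m\le 2n-3$, and [FKW] quotes the results. MacPherson and Patel [MP] obtain related stable lower bounds for constructible maps by sheaf theory.

### What is new

In our proof of Theorem A, the pair $(X,A\cup B)$ and its homology class stay fixed, and only a map out of this pair moves. The proof uses one explicit homotopy, one limit and one excision. The cap product enters only in the last line. There are no shells, no zig-zag and no case distinction.

Our proof of Theorem B does not construct a good zero set. It traps an uncontrolled zero set near a polyhedron with the right homology. This removes the framings, surgery and smoothing, and with them the dimension restriction.

Stretching a graph to infinity is the idea of MacPherson's graph construction [M]. The maps $f+tg$ used below are rescalings of the interpolations used in [FK] when $\|g-f\|=r$. The incompleteness results in the second part of [FK] are a separate matter and are not treated here.

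## 2. Proof of Theorem A

Replace $B$ by $B\cap X$. Fix an $r$-perturbation $g$ with zero set $Z$, and a class $\beta\in H_k(X,A\cup B)$. We must show that $\phi_f\frown\beta$ comes from $H_{k-n}(Z,B)$.

For closed $Y\subseteq X$, write
$$\widehat Y=(Y\times S)\cup(X\times\{*\})\subseteq X\times S.$$
For real $t\ge0$ and integers $j\ge0$, put
$$\Gamma_t(x)=\big(x,\ q(f(x)+t\,g(x))\big),\qquad X_j=\{x\in X: j\,|g(x)|\le 2r\}.$$
The compact sets $X_j$ decrease from $X_0=X$ and have intersection $Z$.

**Step 1: push the graph onto the zero set.** The triangle inequality gives
$$
\begin{aligned}
|f+tg|&\ge(1+t)|f|-t|g-f|\ge r &&\text{on } A,\\
|f+tg|&\ge j|g|-|f|>r &&\text{on } X\setminus X_j,\text{ if } t\ge j.
\end{aligned}
$$
At all these points the second coordinate of $\Gamma_t$ is $*$. Hence $(\Gamma_t)_{t\ge j}$ is a homotopy of maps of pairs
$$(X,A\cup B)\to(\widehat{X_j},\widehat B).$$
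Letting $t$ run over $[j,j+1]$ shows that the classes $(\Gamma_j)_*\beta\in H_k(\widehat{X_j},\widehat B)$ are compatible under the inclusions. Since $\bigcap_j\widehat{X_j}=\widehat Z$, property (C) shows that $(\Gamma_0)_*\beta$ comes from $H_k(\widehat Z,\widehat B)$.

The sets $Z\times S$ and $\widehat Z$ agree outside $\widehat B$. So by (E),
$$(\Gamma_0)_*\beta=\iota_*\gamma\qquad\text{for some }\gamma\in H_k(Z\times S,\widehat B),$$
where $\iota:Z\times S\to X\times S$ is the inclusion.

**Step 2: cap and project.** Let $\tau\in H^n(X\times S,X\times\{*\})$ be the pullback of $\xi$ under the projection to $S$. Then $\Gamma_0^*\tau=\phi_f$. Apply (N) to the maps of triads
$$(X;A,B)\xrightarrow{\ \Gamma_0\ }(X\times S;\ X\times\{*\},\ B\times S)\xleftarrow{\ \iota\ }(Z\times S;\ Z\times\{*\},\ (Z\cap B)\times S).$$
In $H_{k-n}(X\times S,B\times S)$ we get
$$(\Gamma_0)_*(\phi_f\frown\beta)=\tau\frown(\Gamma_0)_*\beta=\tau\frown\iota_*\gamma=\iota_*(\iota^*\tau\frown\gamma).$$
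Now apply the projection $p:(X\times S,B\times S)\to(X,B)$. The left side becomes $\phi_f\frown\beta$, because $p\Gamma_0=\mathrm{id}$. The right side comes from $H_{k-n}(Z,B)$, because $p\iota$ factors through $(Z,B)$. ∎

**Remark.** A footnote in [FK] says that the authors do not know how to avoid strong excision when $\|g-f\|=r$. In the proof above, ordinary excision suffices.

Indeed, let $L=\widehat B\cup\big(X\times q(\{|v|\ge r/2\})\big)$. The homotopy $(x,q(v))\mapsto(x,q(sv))$, $1\le s\le2$, shows that enlarging $\widehat B$ to $L$ is a homotopy equivalence for each of the pairs $(Z\times S,\widehat B)$ and $(\widehat Z,\widehat B)$. The inclusion $(Z\times S,L)\to(\widehat Z,L)$ is then an ordinary excision. It removes the open subset $(X\setminus Z)\times\{*\}$ of $\widehat Z$, whose closure lies in the interior of $L$.

## 3. Proof of Theorem B

Put $d=m-n\ge1$ and $G=\phi_f\frown H_m(X,A)$. By Theorem A, it remains to prove $U_d(f,r)\subseteq G$.

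Besides collars and regular neighbourhoods [RS, Chapters 2 and 3], we use three textbook facts.

* **General position** [RS, Chapter 5]. A map from a compact $d$-dimensional polyhedron to a PL $m$-manifold, $d\le m$, is homotopic to a nondegenerate PL map whose singular set has dimension at most $2d-m$. The singular set is the closure of the set of points that share their image with another point.
* **Lefschetz duality** [H, Theorem 3.43]. If $Y$ is a compact oriented $m$-manifold with $\partial Y=A\sqcup A'$, then capping with $[Y]$ is an isomorphism $H^{m-j}(Y,A)\to H_j(Y,A')$.
* **Hopf's extension theorem** [S, Chapter 8]. Let $n\ge2$, and let $(Y,A)$ be a finite CW pair with $H^i(Y,A)=0$ for all $i>n$. A map $h:A\to S^{n-1}$ extends over $Y$ if $\delta h^*\omega=0$ in $H^n(Y,A)$, where $\omega$ generates $H^{n-1}(S^{n-1})$. (The higher obstruction groups vanish by universal coefficients.)

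The first lemma is a form of [FK, Lemma D.1]. We prove it directly.

**Lemma 1.** *Let $Y$ be closed with $A\subseteq Y\subseteq X$. If $f|_A$ extends to a map $Y\to\mathbb R^n\setminus\{0\}$, then some $r$-perturbation of $f$ has no zero on $Y$.*

*Proof.* Extend further to $e:X\to\mathbb R^n$ by Tietze's theorem, and put $e=f$ on $K\setminus X$. Then $e$ is continuous on $K$. Near each $x\in K$, some constant $c>0$ satisfies $|ce-f|<r$: take $c=1$ if $|f(x)|\ge r$, and take $c$ small otherwise. This condition is convex in $c$. A partition of unity therefore gives a continuous $\chi>0$ with $|\chi e-f|<r$ on $K$. Take $g=\chi e$. ∎

**Lemma 2.** *Let $M$ be a compact connected PL $m$-manifold, $1\le d\le m-2$, and $z\in H_d(M)$. There is a compact subpolyhedron $N\subseteq\operatorname{int}M$ such that*

1. *the image of $H_d(N)\to H_d(M)$ is $\mathbb Zz$;*
2. *$H_j(M,N)=0$ for $j<d$.*

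*Proof.* Triangulate $M$ and represent $z$ by a cycle $c\in C_d(M)=H_d(M^{(d)},M^{(d-1)})$. There is a single map
$$w:(D^d,\partial D^d)\to(M^{(d)},M^{(d-1)})\qquad\text{with } w_*[D^d]=c.$$
For $d=1$, take a closed edge path. For $d\ge2$, the Hurewicz homomorphism $\pi_d(M^{(d)},M^{(d-1)})\to C_d(M)$ is onto. Its image contains every $d$-simplex, since each can be joined to the base point within the connected skeleton $M^{(d-1)}$.

Form $Q$ by attaching one $d$-cell to $M^{(d-1)}$ along $w|_{\partial D^d}$. Let $u:Q\to M$ be the identity on $M^{(d-1)}$ and $w$ on the cell. The cell has cellular boundary $\partial c=0$, so it generates $H_d(Q)$. Thus
$$u_*H_d(Q)=\mathbb Zz.$$

Replace $Q$ by a homotopy equivalent finite simplicial complex of the same dimension [H, Theorem 2C.5]. Put $u$ in general position, and subdivide $Q$ and $M$ to make it simplicial. The singular set has dimension at most $2d-m\le d-2$. Hence the chain map $u_\#$ is injective in degree $d-1$.

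In the new triangulation, let $N=u(Q)\cup M^{(d-1)}$. Every $d$-chain of $N$ has the form $u_\#a$. By the injectivity just noted, it is a cycle exactly when $a$ is. This proves (1). Property (2) holds because $N$ contains the $(d-1)$-skeleton.

Finally, push $N$ into $\operatorname{int}M$ along a collar. This does not change the homomorphisms $H_*(N)\to H_*(M)$, so it preserves (1) and (2). ∎

**Proof of Theorem B for $n\ge2$.** Here $1\le d\le m-2$. Orient $X$. The group $G$ is generated by the classes $\phi_f\frown[M]\in H_d(M)$, one for each component $M$ of $X$. Apply Lemma 2 to each of them. Let $R\subseteq\operatorname{int}X$ be a regular neighbourhood of the union of the resulting polyhedra. Then
$$\operatorname{Im}\big(H_d(R)\to H_d(X)\big)=G,\qquad H_j(X,R)=0\quad(j<d).$$

The complement $Y=X\setminus\operatorname{int}R$ is a compact oriented manifold with boundary $A\sqcup\partial R$. Duality and excision give isomorphisms
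$$H^{m-j}(Y,A)\xrightarrow{\ \frown[Y]\ }H_j(Y,\partial R)\longrightarrow H_j(X,R).$$

Taking $j<d$ shows that $H^i(Y,A)=0$ for $i>n$.

Now take $j=d$. The classes $[Y]$ and $[X]$ have the same image in $H_m(X,A\cup R)$. By (N), the isomorphism therefore sends $\phi_f|_Y$ to the image of $\phi_f\frown[X]$ in $H_d(X,R)$. That image is zero, because $\phi_f\frown[X]\in G$ comes from $H_d(R)$. Hence
$$\delta(f|_A)^*\omega=\pm\,\phi_f|_Y=0.$$

By Hopf's theorem, $f|_A$ extends to a map from $Y$ to the sphere $\{|v|=r\}$. By Lemma 1, some $r$-perturbation has its zero set inside $R$. Therefore
$$U_d(f,r)\subseteq\operatorname{Im}\big(H_d(R)\to H_d(X)\big)=G.\qquad∎$$

**Proof of Theorem B for $n=1$.** As in [BEMP], two translates of $f$ suffice. Let $\pm v$ be the two points of $\mathbb R$ of norm $r$. Then $A=A_+\sqcup A_-$, where $A_\pm$ is the zero set of the $r$-perturbation $f\mp v$.

Let $z\in U_d(f,r)$, and let $i:A\to X$ be the inclusion. Then $z=i_*a_+=i_*a_-$ for some $a_\pm\in H_d(A_\pm)$. By exactness for the polyhedral pair $(X,A)$, we have $a_+-a_-=\partial\beta$ for some $\beta\in H_m(X,A)$.

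Let $\varepsilon\in H^0(A)$ be the indicator function of $A_+$, so that $\phi_f=\pm\delta\varepsilon$. The boundary formula for cap products gives
$$\phi_f\frown\beta=\pm\, i_*(\varepsilon\frown\partial\beta)=\pm\, i_*a_+=\pm z.$$
Thus $z\in G$. ∎
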